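\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[hypertexnames=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\e}{\varepsilon}
\newcommand{\mob}{\operatorname{mob}}
\newcommand{\hilb}{\operatorname{Hilb}}
\newcommand{\oPi}{\overline{\Pi}}

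\title{Large genus asymptotics of Betti numbers for Higgs moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Betti numbers of moduli spaces of stable Higgs bundles are known through a formula with large cancellations, which shows neither their size nor their distribution. Hausel and Rodriguez-Villegas raised the problem of finding their asymptotic shape. We solve it for curves of large genus $g$, in every fixed rank $n$.
\begin{enumerate}
\item The limit shape is a spline of degree $2n-3$, given by an average of B-splines over genus zero Hurwitz factorizations, and the total Betti number is asymptotic to $n^{n-3}4^{ng}g^{2n-2}/n!$. The same spline governs generic character varieties of punctured curves.
\item We find the asymptotics of each individual Betti number, in all degrees. It follows that the relations between tautological classes are negligible below degree $(n^2+2n-2)g$, and make up a positive proportion of the free algebra above it.
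\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Definitions of Betti numbers and limit shapes}

Let $C$ be a smooth projective complex curve of genus $g\geq 2$. A Higgs bundle on $C$ is a vector bundle $E$ together with a morphism $E\to E\otimes K_C$. For coprime integers $n\geq 2$ and $d$, the stable Higgs bundles of rank $n$ and degree $d$ form a smooth quasi-projective variety $\cM_g(n,d)$ of dimension
\[D=2n^2(g-1)+2.\]
We study the numbers
\[b_i:=\dim H^i(\cM_g(n,d),\QQ),\]
which depend only on $i$, $n$, $g$ and vanish for $i>D$.

They were computed by Hitchin \cite{Hit} in rank 2, by Gothen \cite{Got} in rank 3, and by Garc\'ia-Prada--Heinloth--Schmitt \cite{GHS} in rank 4. Hausel and Rodriguez-Villegas \cite{HRV08} conjectured a formula in all ranks. Schiffmann \cite{Sch} proved a different formula, and Mellit \cite{Mel20a} deduced the conjecture from it. The answer is a limit of a signed sum of rational functions whose poles cancel.

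In \cite{HRV15}, Hausel and Rodriguez-Villegas observed that the Betti numbers of large Higgs moduli spaces, quiver varieties and toric hyperk\"ahler varieties trace out very regular curves, and they raised the problem of finding the limiting shapes. They identified the limit for some families of the last two kinds, for instance the Airy distribution for the toric quiver varieties of complete graphs. Here we treat $\cM_g(n,d)$ as $g\to\infty$. In low rank one could start from the explicit formulas of \cite{Hit,Got,GHS}. In general rank we know of no earlier description of the limit shape, or of the asymptotics of $\sum_ib_i$.

Throughout the paper the rank $n\geq2$ is fixed, limits are taken as $g\to\infty$, and implied constants may depend on $n$.

\subsubsection{Tautological classes}

By Markman's theorem \cite{Mar}, the ring $H^*(\cM_g(n,d),\QQ)$ is generated by the K\"unneth components of the Chern classes of a universal bundle. After normalizing that bundle as in \cite[\S9]{AB}, one needs $2g$ generators of degree $2k-1$ for $1\leq k\leq n$, and one generator in each of the degrees $2k-2$ and $2k$ for $2\leq k\leq n$. The free graded-commutative algebra on these generators has Hilbert series
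\begin{equation}\label{eqn:AB}
A(t)=\sum_{i\geq0}a_it^i:=\frac{\prod_{k=1}^n(1+t^{2k-1})^{2g}}{\prod_{k=2}^n(1-t^{2k-2})(1-t^{2k})}.
\end{equation}
Thus $a_i-b_i$ is the dimension of the space of \emph{tautological relations} of degree $i$. In rank 2 the relations were determined by Hausel--Thaddeus \cite{HT}.

\subsubsection{The Hurwitz spline}

For a permutation $\sigma\in S_n$, let $\nu(\sigma)$ be the number of two-element subsets of $\{1,\dots,n\}$ which lie in a single cycle of $\sigma$. Let $\cF_n$ be the set of sequences $\tau=(\tau_1,\dots,\tau_{2n-2})$ of transpositions which generate $S_n$ and have product $1$. These are the monodromy data of simply branched covers $\mathbb{P}^1\to\mathbb{P}^1$ of degree $n$, and Hurwitz's formula \cite{Hur,GJ} states that
\begin{equation}\label{eqn:hurwitz}
|\cF_n|=(2n-2)!\,n^{n-3}.
\end{equation}

\begin{definition}\label{defn:spline}
For $\tau\in\cF_n$, put $\sigma_j=\tau_j\cdots\tau_1$ for $0\leq j\leq 2n-2$. Let $M_\tau$ be the probability density of
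\[s_0\nu(\sigma_0)+s_1\nu(\sigma_1)+\dots+s_{2n-2}\nu(\sigma_{2n-2}),\]
where $s$ is uniformly distributed on the simplex $\{s_j\geq0,\ \sum_js_j=1\}$. The \emph{Hurwitz spline} of rank $n$ is the probability density
\[\varphi_n:=\frac{1}{|\cF_n|}\sum_{\tau\in\cF_n}M_\tau.\]
\end{definition}

The function $\varphi_n$ is piecewise polynomial of degree $2n-3$. It is positive on $\big(0,\binom n2\big)$, vanishes outside $\big[0,\binom n2\big]$, and is continuous for $n\geq3$; see Section \ref{sec:splines}.

\begin{example}\label{ex:low-rank}
We have $\varphi_2(\xi)=2(1-\xi)$ on $[0,1]$. For $n=3$, the sequence $(\nu(\sigma_j))_j$ equals $(0,1,0,1,0)$ for 6 elements of $\cF_3$ and $(0,1,3,1,0)$ for the other 18. This gives
\[\varphi_3(\xi)=\begin{cases}3\xi-3\xi^2+\frac23\xi^3,&0\leq\xi\leq1,\\[2pt]
\frac1{12}(3-\xi)^3,&1\leq\xi\leq3.\end{cases}\]
\end{example}

\subsection{Summary of results for projective curves}

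\subsubsection{The limit shape}

Set
\[\gamma_n:=\frac{n^{n-3}}{n!}.\]
Our first result gives the total Betti number and a local limit theorem.

\begin{theorem}[Theorem \ref{thm:local}]\label{thm:local-intro}
For $n\geq2$, we have
\[\sum_ib_i=\gamma_n4^{ng}g^{2n-2}\big(1+O(g^{-1})\big),\]
and the probability measure with mass proportional to $b_i$ at $(D-ng-i)/2g$ converges weakly to $\varphi_n(\xi)\,d\xi$. For $n\geq3$, uniformly in $i$,
\[b_i=\frac{\gamma_n}{2}\,4^{ng}g^{2n-3}\left(\varphi_n\Big(\frac{D-ng-i}{2g}\Big)+O(g^{-1/2})\right).\]
\end{theorem}

So the cohomology does not concentrate near one degree. Almost all of it is spread between the degrees $n^2g$ and $(2n^2-n)g$. In rank 3, Example \ref{ex:low-rank} shows that the largest Betti number occurs in degree $(12+\sqrt3+o(1))g$.

\subsubsection{Asymptotics in all degrees}

Outside that range, Theorem \ref{thm:local-intro} is only an upper bound. The next result gives an asymptotic equivalent in every degree, including the transition zones at the two ends of the spline.

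\begin{theorem}[Theorem \ref{thm:all}]\label{thm:all-intro}
Let $n\geq2$, and let $0\leq i\leq D$ vary with $g$ so that $i/g\to\theta\in[0,2n^2]$.
\begin{enumerate}
\item If $\theta<n^2+2n-2$, then $b_i\sim a_i$.
\item If $n^2<\theta<2n^2-n$, then
\[b_i\sim\frac{\gamma_n}{2}\,4^{ng}g^{2n-3}\,\varphi_n\Big(\frac{2n^2-n-\theta}{2}\Big).\]
\item If $\theta\geq2n^2-n$, then
\[b_i\sim n\gamma_n(2g)^{n-1}\,[u^{D-i}]\frac{(1+u)^{2n(g-1)+2}}{(1-u)^{n-1}}.\]
\end{enumerate}
\end{theorem}

\subsubsection{A threshold for tautological relations}

The bound on $\theta$ in the first case is sharp.

\begin{corollary}[Corollary \ref{cor:relations}]\label{cor:relations-intro}
Suppose $i/g\to\theta<\infty$. The proportion $(a_i-b_i)/a_i$ of tautological relations tends to $0$ if $\theta<n^2+2n-2$, and has positive lower limit if $\theta>n^2+2n-2$.
\end{corollary}

The first relations appear well before this threshold. For $n\geq3$ they occur in degree $4(n-1)g+O(1)$; see Remark \ref{rmk:first-relation}.

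\subsection{Punctured curves and other observations}

Fix partitions $\rho=(\rho^1,\dots,\rho^p)$ of $n$. Let $\cM_{g,\rho}$ be the character variety of rank $n$ local systems on a curve of genus $g$ with $p$ punctures, whose local monodromies lie in a generic tuple of semisimple conjugacy classes with eigenvalue multiplicities $\rho^1,\dots,\rho^p$, in the sense of \cite{HLRV}. Put
\[D_\rho=\dim\cM_{g,\rho}=n^2(2g-2+p)-\sum_{k,j}(\rho^k_j)^2+2,\qquad K_\rho=\prod_{k=1}^p\frac{n!}{\prod_j\rho^k_j!}.\]
The punctures change the total Betti number but not the shape.

\begin{theorem}[Theorem \ref{thm:punctures}]
Theorem \ref{thm:local-intro} holds for the Betti numbers of $\cM_{g,\rho}$, with $D$ replaced by $D_\rho$ and $\gamma_n$ replaced by $K_\rho\gamma_n$.
\end{theorem}

The formula of Hausel--Rodriguez-Villegas and Mellit has the form of a K-theoretic localization sum on $\hilb^n(\CC^2)$. We show that on the scale $1/g$ it becomes a cohomological one, which we evaluate with the cut-and-join operator. This produces $\varphi_n$. We then separate the formula into finitely many terms that are exponential in $g$, and use these to control single coefficients.

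\begin{remark}
Our estimates are not uniform in $n$, and we make no claim about the limit of large rank. The splines $\varphi_2$ and $\varphi_3$ are unimodal, but we have not proved this for general $n$.
\end{remark}

\section{Preliminaries}

\subsection{Partitions and the Poincar\'e polynomial}

For a partition $\lambda$, we write $|\lambda|$ for its size and $\ell(\lambda)$ for its length. For a box $\square$ of its Young diagram, the \emph{arm} $a=a(\square)$ and the \emph{leg} $l=l(\square)$ count the boxes strictly after it in its row and in its column. We put $\nu(\lambda)=\sum_j\binom{\lambda_j}{2}$, so that $\nu(\sigma)=\nu(\lambda)$ if $\sigma$ has cycle type $\lambda$.

Define rational functions $\cH_\lambda$, $U_n$ and $\HH_n$ of $z,w$ by
\begin{gather}
\cH_\lambda(z,w)=\prod_{\square\in\lambda}\frac{(z^{2a+1}-w^{2l+1})^{2g}}{(z^{2a+2}-w^{2l})(z^{2a}-w^{2l+2})},\qquad
\sum_{n\geq1}U_nT^n=\log\sum_\lambda\cH_\lambda T^{|\lambda|},\label{eqn:hook}\\
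\HH_n(z,w)=(z^2-1)(1-w^2)\sum_{m\mid n}\frac{\mob(m)}{m}\,U_{n/m}(z^m,w^m),\label{eqn:H}
\end{gather}
where $\mob$ is the M\"obius function.

\begin{theorem}[Mellit \cite{Mel18,Mel20a}, building on Schiffmann \cite{Sch}]\label{thm:mellit}
The function $\HH_n(z,w)$ is a Laurent polynomial, and
\[B(u):=\sum_{k=0}^Db_{D-k}u^k=\HH_n(1,-u).\]
\end{theorem}

\subsection{Jack polynomials}

Let $p_1,p_2,\dots$ be the power sums and $\partial_j=\partial/\partial p_j$. Consider the operators
\[\mathsf J=\frac12\sum_{j,k\geq1}jk\,p_{j+k}\partial_j\partial_k,\qquad
\mathsf C=\frac12\sum_{j,k\geq1}(j+k)\,p_jp_k\partial_{j+k},\qquad
\mathsf N=\sum_{j\geq1}\binom j2p_j\partial_j.\]
Write $p_\sigma=p_\lambda$ if $\sigma$ has cycle type $\lambda$. Then $\mathsf Np_\sigma=\nu(\sigma)p_\sigma$. Moreover $\mathsf Jp_\sigma$ is the sum of $p_{\tau\sigma}$ over the transpositions $\tau$ that join two cycles of $\sigma$, and $\mathsf Cp_\sigma$ is the sum over those that cut a cycle in two \cite{GJ}.

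Let $J_\lambda$ be the integral Jack polynomial with parameter $\alpha$, and put
\[j_\lambda=\prod_{\square\in\lambda}\big(\alpha(a+1)+l\big)\big(\alpha a+l+1\big).\]
We need three standard facts \cite{Sta}, \cite[VI.10]{Mac}. For $|\lambda|=n$,
\begin{equation}\label{eqn:jack}
\begin{gathered}
{}[p_1^n]J_\lambda=1,\qquad\sum_{|\lambda|=n}\frac{J_\lambda}{j_\lambda}=\frac{p_1^n}{\alpha^nn!},\\
\big(\alpha\mathsf J+\mathsf C+(\alpha-1)\mathsf N\big)J_\lambda=\Big(\sum_{\square\in\lambda}(\alpha a-l)\Big)J_\lambda.
\end{gathered}
\end{equation}

\subsection{B-splines and large powers}\label{sec:splines}

Let $\nu_0,\dots,\nu_q$ be real numbers, not all equal. The density of $\sum_js_j\nu_j$, for $s$ uniform on the standard simplex, is the \emph{B-spline} with knots $\nu_j$ \cite{CS}. Between consecutive knots it is a polynomial of degree at most $q-1$. It is positive in the interior of the convex hull of the knots and vanishes outside the hull. If no knot occurs more than $e<q$ times, it is of class $C^{q-1-e}$.

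For $\tau\in\cF_n$, the knots $\nu(\sigma_j)$ lie in $\big[0,\binom n2\big]$, and $\nu(\sigma_j)\neq\nu(\sigma_{j+1})$. So no knot occurs more than $n$ times, and $\varphi_n$ is of class $C^{n-3}$ for $n\geq3$. The sequence $(12),(13),\dots,(1n),(1n),\dots,(12)$ has both $0$ and $\binom n2$ among its knots. Hence $\varphi_n>0$ on $\big(0,\binom n2\big)$.

We also use a weak form of the saddle point estimate for large powers.

\begin{lemma}[{\cite[Theorem VIII.8]{FS}}]\label{lem:powers}
Let $\Pi(t)$ be a polynomial with non-negative coefficients, whose constant and linear coefficients are positive. Let $r>0$ and $\theta=2r\Pi'(r)/\Pi(r)$. If $i/g\to\theta$, then
\[[t^i]\,\Pi(t)^{2g}=\big(\Pi(r)^2r^{-\theta}\big)^ge^{o(g)}.\]
\end{lemma}

\section{The large genus limit of the Poincar\'e polynomial}

\subsection{An equivariant integral on Hilbert schemes}

Define $W_n(x,y)$ by
\begin{equation}\label{eqn:Z}
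Z=\sum_\lambda T^{|\lambda|}\prod_{\square\in\lambda}\frac{e^{ax+ly}}{\big((a+1)x-ly\big)\big(ax-(l+1)y\big)},\qquad
\sum_{n\geq1}W_nT^n=-xy\log Z.
\end{equation}
Up to the sign $(-1)^n$, the coefficient $[T^n]Z$ is the localization sum for the equivariant integral of $\exp c_1(\mathcal O^{[n]})$ over $\hilb^n(\CC^2)$. It is also a generating series of $b$-deformed Hurwitz numbers in the sense of Chapuy--Do\l\k{e}ga \cite{CD}. We only use the formula \eqref{eqn:Z}.

\begin{proposition}\label{prop:hurwitz}
The function $W_n$ is entire on $\CC^2$. For $n\geq2$,
\[W_n(0,y)=\gamma_n\int_\RR\varphi_n(\xi)e^{\xi y}\,d\xi.\]
\end{proposition}

\begin{proof}
Take $x,y$ generic and set $\alpha=-x/y$. The term of $Z$ indexed by $\lambda$ has denominator $y^{2|\lambda|}j_\lambda$, and its exponent is $-y\sum_\square(\alpha a-l)$. By \eqref{eqn:jack},
\begin{equation}\label{eqn:matrix-element}
[T^n]Z=\frac{1}{n!\,(-xy)^n}\,[p_1^n]\exp\big(x\mathsf J-y\mathsf C+(x+y)\mathsf N\big)p_1^n.
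\end{equation}

A \emph{history} on a finite set is a sequence of transpositions $\tau_1,\dots,\tau_q$ of that set with product $1$, together with times $0<t_1<\dots<t_q<1$. Let $\sigma(t)$ be the product of the transpositions with time at most $t$. Give the history the weight
\[(-xy)^{q/2}\exp\Big((x+y)\int_0^1\nu(\sigma(t))\,dt\Big).\]
The total weight of a family of histories is the sum over the sequences of the integral over the times. On a given set it converges absolutely and locally uniformly in $x,y$, since the number of sequences grows exponentially in $q$ and the times range over a set of volume $1/q!$.

Expand the exponential in \eqref{eqn:matrix-element} by Duhamel's formula, treating $x\mathsf J-y\mathsf C$ as a perturbation of the diagonal operator $(x+y)\mathsf N$. A sequence of $q$ transpositions with product $1$ consists of $q/2$ joins and $q/2$ cuts. Hence the coefficient of $p_1^n$ is the total weight of all histories on $\{1,\dots,n\}$.

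The orbits of the group generated by a history partition $\{1,\dots,n\}$, and the history restricts to a transitive history on each orbit. Up to a null set, this identifies histories with set partitions carrying a transitive history on each block. It preserves Lebesgue measure on the times, and both $q$ and $\nu$ are additive over the blocks. The exponential formula now shows that $n!\,(-xy)^{n-1}W_n$ is the total weight of the transitive histories on $\{1,\dots,n\}$.

In a transitive history, $n-1$ of the transpositions connect two orbits of the preceding ones. These are joins, so $q\geq2n-2$. Therefore $W_n$ is entire, and only histories with $q=2n-2$ contribute at $x=0$. For these, $\int_0^1\nu(\sigma(t))\,dt=\sum_js_j\nu(\sigma_j)$, where the $s_j$ are the lengths of the intervals into which the times divide $[0,1]$. So
\[W_n(0,y)=\frac{1}{n!\,(2n-2)!}\sum_{\tau\in\cF_n}\int_\RR M_\tau(\xi)e^{\xi y}\,d\xi,\]
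and \eqref{eqn:hurwitz} finishes the proof.
\end{proof}

\subsection{The cohomological limit}

One passes from a K-theoretic localization sum to a cohomological one by rescaling the weights, as in \cite[Appendix A]{CKM} and \cite{GM,BH}. In our case the scaling parameter is the genus.

\begin{proposition}\label{prop:limit}
Uniformly for $(x,y)$ in compact subsets of $\CC^2$,
\[\frac{\HH_n\big(e^{x/2g},-e^{y/2g}\big)}{4^{ng}g^{2n-2}}=e^{n(x+y)/2}\,W_n(x,y)+O(g^{-1}).\]
\end{proposition}

\begin{proof}
The left side and the main term on the right are entire, by Theorem \ref{thm:mellit} and Proposition \ref{prop:hurwitz}. By the maximum principle, it suffices to prove the estimate on the torus $|x|=2nR$, $|y|=R$ for each $R>0$. No linear form $a'x-l'y$ with integers $0\leq a',l'\leq n$, not both zero, vanishes on this torus. With $z=e^{x/2g}$ and $w=-e^{y/2g}$, we have there
\begin{align*}
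(z^{2a+1}-w^{2l+1})^{2g}&=4^ge^{(a+\frac12)x+(l+\frac12)y}\cosh^{2g}\Big(\frac{(2a+1)x-(2l+1)y}{4g}\Big)\\
&=4^ge^{(x+y)/2}e^{ax+ly}\big(1+O(g^{-1})\big),\\
z^{2a'}-w^{2l'}&=g^{-1}(a'x-l'y)\big(1+O(g^{-1})\big).
\end{align*}
So for $|\lambda|\leq n$, the quotient $\cH_\lambda/(4^gg^2e^{(x+y)/2})^{|\lambda|}$ differs by $O(g^{-1})$ from the product indexed by $\lambda$ in \eqref{eqn:Z}. Now $U_n$ is a fixed polynomial in the $\cH_\lambda$, homogeneous of degree $n$ when $\cH_\lambda$ has degree $|\lambda|$. Also $(z^2-1)(1-w^2)=-xy\,g^{-2}(1+O(g^{-1}))$. Hence the term $m=1$ of \eqref{eqn:H} gives the right side.

For $m\geq2$, each box contributes $O(4^gg^2)$ to $\cH_\lambda(z^m,w^m)$. Thus $U_{n/m}(z^m,w^m)=O(2^{ng}g^n)$, which is absorbed in the error.
\end{proof}

\subsection{Decomposition into exponential terms}

Proposition \ref{prop:limit} describes $B(u)$ only within $O(g^{-1})$ of $u=1$. To go further we make the dependence on $g$ explicit.

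Let $\cP_n$ be the set of partitions whose size is a divisor of $n$. For $\mu\in\cP_n$ and $m=n/|\mu|$, define
\[\Pi_\mu(u)=\prod_{k=1}^{\ell(\mu)}\prod_{l=0}^{\mu_k-1}\big(1-(-u)^{m(2l+1)}\big),\qquad
\oPi_\mu(u)=\prod_{k=1}^{\ell(\mu)}\prod_{l=0}^{\mu_k-1}\big(1+u^{m(2l+1)}\big).\]
Then $|\Pi_\mu(u)|\leq\oPi_\mu(|u|)$ and $\oPi_\mu(1)=2^{|\mu|}$. If $|\mu|=n$, then $\Pi_\mu=\oPi_\mu$ is divisible by $1+u$, and
\begin{equation}\label{eqn:slope}
\frac{2\,\Pi_\mu'(1)}{\Pi_\mu(1)}=\deg\Pi_\mu=n+2\nu(\mu).
\end{equation}

\begin{lemma}\label{lem:decomposition}
There are rational functions $R_{\mu,j}(u)$, independent of $g$, such that
\begin{equation}\label{eqn:decomposition}
B(u)=\sum_{\mu\in\cP_n}\ \sum_{j=0}^{\ell(\mu)-1}g^jR_{\mu,j}(u)\,\Pi_\mu(u)^{2g}.
\end{equation}
All finite poles of $R_{\mu,j}$ are roots of unity, and they lie in $\{\pm1\}$ when $\mu=(1^n)$. If $|\mu|=n$, the pole of $R_{\mu,j}$ at $u=1$ has order at most $2n-2-j$.
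\end{lemma}

\begin{proof}
Expanding the logarithm writes $\HH_n$ as a sum of terms
\begin{equation}\label{eqn:term}
\frac{\mob(m)}{m}\,\frac{(-1)^{s-1}}{s}\,(z^2-1)(1-w^2)\prod_{k=1}^s\cH_{\lambda^k}(z^m,w^m),
\end{equation}
over $m\mid n$ and tuples $(\lambda^1,\dots,\lambda^s)$ of non-empty partitions of total size $n/m$. Put $z=e^\e$ and $w=-u$, and expand each term as a Laurent series in $\e$ over $\QQ(u)$. By Theorem \ref{thm:mellit}, $B(u)$ is the sum of the constant terms.

Fix a tuple, and let $\mu\in\cP_n$ list the lengths of all its columns. The legs in a column of length $c$ are $0,\dots,c-1$. So the product of the numerators in \eqref{eqn:hook} equals $\Pi_\mu(u)^{2g}$ at $\e=0$, and exactly $\ell(\mu)$ boxes have $l=0$. Apart from its rational coefficient, \eqref{eqn:term} is therefore
\[(1-u^2)\,\Pi_\mu(u)^{2g}\,S_1S_2S_3,\]
where
\[S_1=\frac{z^2-1}{\prod_{\square:\,l=0}(z^{m(2a+2)}-1)},\qquad
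S_3=\exp\bigg(2g\sum_\square\log\frac{z^{m(2a+1)}-w^{m(2l+1)}}{1-w^{m(2l+1)}}\bigg),\]
and $1/S_2$ is the product of the remaining $2|\mu|-\ell(\mu)$ factors of the denominators. Each of those factors has the form $z^{2ma'}-u^{2ml'}$ with $l'\geq1$.

The series $S_1$ has rational coefficients and a pole of order $\ell(\mu)-1$. Hence the constant term involves only the products $[\e^p]S_2\cdot[\e^q]S_3$ with $p+q\leq\ell(\mu)-1$. The coefficient $[\e^q]S_3$ is a polynomial in $g$ of degree at most $q$. All denominators that occur are products of factors $1\pm u^k$, and for $\mu=(1^n)$ they are products of $1+u$ and $1-u^2$. Summing over tuples with the same $\mu$ and collecting powers of $g$ defines $R_{\mu,j}$, and proves all claims but the last.

Let $|\mu|=n$, so that $m=1$. At $u=1$ the coefficients of $S_3$ are regular, and $(1-u^2)[\e^p]S_2$ has a pole of order at most $2n-\ell(\mu)+p-1$. A contribution to $R_{\mu,j}$ needs $q\geq j$, so $p\leq\ell(\mu)-1-j$. The order of the pole is then at most $2n-2-j$.
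\end{proof}

We need three of the functions $R_{\mu,j}$ explicitly.

\begin{lemma}\label{lem:coefficients}
We have
\begin{align}
R_{(n),0}&=\frac{1}{\prod_{k=2}^n(1-u^{2k-2})(1-u^{2k})},\label{eqn:R-column}\\
R_{(1^n),n-1}&=n\gamma_n\Big(\frac{2}{(1+u)(1-u^2)}\Big)^{n-1},\label{eqn:R-rows}
\end{align}
and for $n\geq3$,
\begin{equation}\label{eqn:R-hook}
R_{(n-1,1),1}=\frac{2}{(1+u^{2n-3})\prod_{l=1}^{n-2}(1-u^{2l})\prod_{l=1}^{n-1}(1-u^{2l})}.
\end{equation}
\end{lemma}

\begin{proof}
By the previous proof, the coefficient of $g^{\ell(\mu)-1}$ is unchanged if we keep only the leading terms of $S_1$ and $S_2$, and only the linear term of $\log S_3$. For $m=1$ this linear term is
\[2g\e\sum_\square\frac{2a+1}{1+u^{2l+1}}.\]

The only tuple with $\mu=(n)$ consists of one column of length $n$. It has $S_1=1$, and evaluating $S_2$ at $\e=0$ gives \eqref{eqn:R-column}.

The tuples with $\mu=(1^n)$ consist of single rows. A row of length $k$ has $\sum_\square(2a+1)=k^2$. With $\beta=4g\e/(1+u)$, it follows that $g^{n-1}R_{(1^n),n-1}$ is the constant term in $\e$ of
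\[\big(2\e(1-u^2)\big)^{1-n}\,[T^n]\log\sum_{k\geq0}\frac{T^k}{k!}e^{\beta k^2/2}.\]
Now $e^{\beta k^2/2}=e^{\beta k/2}e^{\beta\binom k2}$, and $e^{\beta\binom k2}$ counts graphs on $k$ labeled vertices with weight $e^\beta-1$ for each edge. The logarithm counts connected graphs. By Cayley's formula, its $T^n$-coefficient is $n^{n-2}\beta^{n-1}/n!+O(\beta^n)$. This gives \eqref{eqn:R-rows}.

For $n\geq3$ and $\mu=(n-1,1)$, the contributing terms are $\cH_{(2,1^{n-2})}-\cH_{(1^{n-1})}\cH_{(1)}$. The boxes of the two terms have the same arms and legs, except that the box with $l=n-2\geq1$ has $a=1$ in the first and $a=0$ in the second. So both have $S_1=1/(2\e)+O(1)$ and the same value of $S_2$ at $\e=0$. The linear terms of $\log S_3$ differ by $4g\e/(1+u^{2n-3})$, which gives \eqref{eqn:R-hook}.
\end{proof}

\begin{example}
For $n=2$, the decomposition is a form of Hitchin's formula \cite{Hit}:
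\[B(u)=\frac{(1+u)^{2g}(1+u^3)^{2g}}{(1-u^2)(1-u^4)}+\frac{(1+u)^{4g}}{4(1-u^2)}\Big(\frac{4g}{1+u}-\frac{2}{1-u^2}-1\Big)-\frac{(1-u^2)^{2g}}{4(1+u^2)}.\]
The three terms belong to $\mu=(2)$, $(1,1)$ and $(1)$.
\end{example}

\subsection{A second formula for the spline}

For $|\mu|=n$, Lemma \ref{lem:decomposition} allows us to define
\[c_{\mu,j}=\lim_{u\to1}(u^2-1)^{2n-2-j}R_{\mu,j}(u).\]
Fix $y\neq0$ and put $u=e^{y/2g}$ in \eqref{eqn:decomposition}. Then $u^2-1\sim y/g$, and $\Pi_\mu(u)^{2g}\sim4^{ng}e^{ny/2+\nu(\mu)y}$ for $|\mu|=n$. The terms with $|\mu|<n$ are at most $2^{ng}g^{O(1)}$. Comparison with Proposition \ref{prop:limit} gives
\begin{equation}\label{eqn:W-sum}
W_n(0,y)=\sum_{|\mu|=n}\ \sum_{j=0}^{\ell(\mu)-1}c_{\mu,j}\,y^{j+2-2n}e^{\nu(\mu)y}.
\end{equation}
Write $x_+^k$ for the function equal to $x^k$ when $x>0$ and to $0$ otherwise.

\begin{proposition}\label{prop:truncated}
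Away from the points $\nu(\mu)$, we have
\[\gamma_n\varphi_n(\xi)=\sum_{|\mu|=n}\ \sum_{j=0}^{\ell(\mu)-1}c_{\mu,j}\frac{(\nu(\mu)-\xi)_+^{2n-3-j}}{(2n-3-j)!}.\]
In particular, on the interval $\big(\binom{n-1}2,\binom n2\big)$ the function $\gamma_n\varphi_n$ equals the polynomial
\[\psi_n(\xi):=\frac{\big(\binom n2-\xi\big)^{2n-3}}{n!\,(n-1)!\,(2n-3)!}.\]
For $n\geq3$ and $\xi<\binom{n-1}{2}$ sufficiently close to $\binom{n-1}2$, we have $\gamma_n\varphi_n(\xi)<\psi_n(\xi)$.
\end{proposition}

\begin{proof}
For $y>0$ and $k\geq0$,
\[\int_\RR\frac{(\nu-\xi)_+^k}{k!}\,e^{\xi y}\,d\xi=y^{-k-1}e^{\nu y}.\]
The first claim follows from \eqref{eqn:W-sum}, Proposition \ref{prop:hurwitz}, and uniqueness of the Laplace transform.

The function $\nu$ is strictly increasing for the dominance order. So every partition of $n$ other than $(n)$ and $(n-1,1)$ has $\nu(\mu)<\binom{n-1}2$. By Lemma \ref{lem:coefficients},
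\[c_{(n),0}=\frac{1}{n!\,(n-1)!},\qquad c_{(n-1,1),1}=-\frac{1}{(n-1)!\,(n-2)!}\quad(n\geq3).\]
The term with $\mu=(n)$ is $\psi_n$. Just below $\binom{n-1}2$, the negative term with $\mu=(n-1,1)$ and $j=1$ dominates the one with $j=0$.
\end{proof}

\section{Asymptotics of Betti numbers}

\subsection{The local limit theorem}

\begin{theorem}\label{thm:local}
For $n\geq2$, we have $\sum_ib_i=\gamma_n4^{ng}g^{2n-2}(1+O(g^{-1}))$, and the probability measure with mass proportional to $b_i$ at $(D-ng-i)/2g$ converges weakly to $\varphi_n(\xi)\,d\xi$. For $n\geq3$, uniformly in $i$,
\[b_i=\frac{\gamma_n}{2}\,4^{ng}g^{2n-3}\left(\varphi_n\Big(\frac{D-ng-i}{2g}\Big)+O(g^{-1/2})\right).\]
\end{theorem}

\begin{proof}
Write $\ii=\sqrt{-1}$ and $\xi_i=(D-ng-i)/2g$. For real $s$, set
\[\chi_g(s)=\frac{e^{-\ii ns/2}B(e^{\ii s/2g})}{4^{ng}g^{2n-2}}=\frac{1}{4^{ng}g^{2n-2}}\sum_ib_ie^{\ii s\xi_i},\qquad\chi(s)=W_n(0,\ii s).\]
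By Proposition \ref{prop:limit}, we have $\chi_g(s)=\chi(s)+O(g^{-1})$ on bounded intervals. By Proposition \ref{prop:hurwitz}, $\chi$ is the Fourier transform of $\gamma_n\varphi_n$. Taking $s=0$ gives the total Betti number, and L\'evy's continuity theorem gives the weak limit.

Now let $n\geq3$. Since $j\leq n-1$ in \eqref{eqn:W-sum}, we have $\chi(s)=O(s^{-2})$ for $|s|\geq1$. By Fourier inversion,
\[\frac{2g\,b_i}{4^{ng}g^{2n-2}}=\frac1{2\pi}\int_{-2\pi g}^{2\pi g}\chi_g(s)e^{-\ii s\xi_i}\,ds,\qquad
\gamma_n\varphi_n(\xi_i)=\frac1{2\pi}\int_\RR\chi(s)e^{-\ii s\xi_i}\,ds.\]
It therefore suffices to show that
\begin{equation}\label{eqn:L1}
\int_{|s|\leq\sqrt g}|\chi_g-\chi|\,ds+\int_{\sqrt g\leq|s|\leq2\pi g}|\chi_g|\,ds=O(g^{-1/2}).
\end{equation}
Choose a small $\delta>0$ such that no $R_{\mu,j}$ has a pole at $e^{\ii\vartheta}$ for $0<|\vartheta|\leq\delta$.

Suppose $1\leq|s|\leq2\delta g$, and let $u=e^{\ii s/2g}$. The terms of \eqref{eqn:decomposition} with $|\mu|<n$ are at most $2^{ng}g^{O(1)}$, so their contribution to $\chi_g$ is exponentially small. For $|\mu|=n$,
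\begin{align*}
g^jR_{\mu,j}(u)&=g^{2n-2}(\ii s)^{j+2-2n}\big(c_{\mu,j}+O(|s|/g)\big),\\
\Pi_\mu(u)^{2g}&=4^{ng}e^{\ii s(n/2+\nu(\mu))}\prod_{k}\prod_{l<\mu_k}\cos^{2g}\Big(\frac{(2l+1)s}{4g}\Big).
\end{align*}
The product of cosines lies in $[0,1]$ and equals $1+O(s^2/g)$. As $j+2-2n\leq1-n\leq-2$, we obtain from \eqref{eqn:W-sum} the two bounds
\[\chi_g(s)=O(s^{-2}),\qquad\chi_g(s)-\chi(s)=O(g^{-1}).\]
The second bound also holds for $|s|\leq1$. So the range $|s|\leq2\delta g$ contributes $O(g^{-1/2})$ to \eqref{eqn:L1}.

It remains to bound $B$ on the arc $\{e^{\ii\vartheta}:\delta\leq\vartheta\leq2\pi-\delta\}$, where the individual terms may have poles. On this arc $|\Pi_\mu|<2^n$ for all $\mu\in\cP_n$, because either $|\mu|<n$ or $\Pi_\mu$ has the factor $1+u$. For small $\eta>0$, the same strict inequality holds on the compact set
\[\Omega=\{re^{\ii\vartheta}:|r-1|\leq\eta,\ \delta\leq\vartheta\leq2\pi-\delta\}.\]
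No $R_{\mu,j}$ has a pole on the boundary of $\Omega$, so $B=O(4^{ng}e^{-cg})$ there for some $c>0$. Since $B$ is a polynomial, the maximum principle gives this bound on all of $\Omega$. This proves \eqref{eqn:L1}.
\end{proof}

\subsection{Low degrees}

By Theorem \ref{thm:mellit}, $\sum_ib_it^i=t^DB(1/t)$. From \eqref{eqn:R-column} and $\deg\Pi_{(n)}=n^2$, we find
\begin{equation}\label{eqn:A-term}
t^DR_{(n),0}(1/t)\,\Pi_{(n)}(1/t)^{2g}=R_{(n),0}(t)\,\Pi_{(n)}(t)^{2g}=A(t).
\end{equation}
Thus $b_i-a_i$ is the sum over $\mu\neq(n)$ and $j$ of the coefficients of $t^i$ in the Laurent expansions at $t=0$ of
\begin{equation}\label{eqn:low-error}
g^jt^DR_{\mu,j}(1/t)\,\Pi_\mu(1/t)^{2g}.
\end{equation}

\begin{proposition}\label{prop:low}
If $i/g\to\theta<n^2+2n-2$, then $b_i=a_i(1+O(e^{-cg}))$ for some $c>0$ depending on $\theta$.
\end{proposition}

\begin{proof}
For $\mu\neq(n)$ we have $\deg\Pi_\mu<n^2$, so \eqref{eqn:low-error} vanishes to order at least $2g-O(1)$ at $t=0$. If $\theta=0$, this gives $b_i=a_i$ for large $g$.

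Assume $\theta>0$, and put $\Pi^*_\mu(r)=r^{n^2}\oPi_\mu(1/r)$. For fixed $0<r<1$, Cauchy's estimate on $|t|=r$ bounds the coefficient of $t^i$ in \eqref{eqn:low-error} by
\begin{equation}\label{eqn:low-cauchy}
\big(\Pi^*_\mu(r)^2r^{-\theta}\big)^ge^{o(g)}.
\end{equation}

We claim that $\Pi^*_\mu(r)<\Pi^*_{(n)}(r)=\Pi_{(n)}(r)$ for $\mu\neq(n)$. List the values of $l$ occurring in $\oPi_\mu$ as $l_1\leq\dots\leq l_{|\mu|}$. Then $l_q\leq q-1$, and so $m(2l_q+1)\leq2mq-1$. Hence
\[\oPi_\mu(1/r)\leq\prod_{q=1}^{n/m}\big(1+r^{-(2mq-1)}\big)\leq\Pi_{(n)}(1/r).\]
Equality forces $m=1$ and $l_n=n-1$, that is $\mu=(n)$. This proves the claim.

Suppose $\theta<n^2$. By \eqref{eqn:slope}, we can choose $r\in(0,1)$ with $2r\Pi_{(n)}'(r)/\Pi_{(n)}(r)=\theta$. Lemma \ref{lem:powers} gives
\begin{equation}\label{eqn:a-lower}
a_i\geq[t^i]\,\Pi_{(n)}(t)^{2g}=\big(\Pi_{(n)}(r)^2r^{-\theta}\big)^ge^{o(g)}.
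\end{equation}
By the claim, this is exponentially larger than \eqref{eqn:low-cauchy}.

Suppose $n^2\leq\theta<n^2+2n-2$. The series $A(t)$ is the product of $(1+t)/(1-t^2)$ and a series with non-negative coefficients, so $a_i$ is non-decreasing in $i$. Applying \eqref{eqn:a-lower} in smaller degrees and letting $r\to1$, we get $a_i\geq4^{ng}e^{o(g)}$. It is now enough to find $r<1$ with $\Pi_\mu^*(r)^2r^{-\theta}<4^n$ for all $\mu\neq(n)$. Any $r$ close enough to $1$ works. Indeed, if $|\mu|<n$, then $\Pi^*_\mu(1)^2<4^n$. If $|\mu|=n$, the function $\Pi_\mu^*(r)^2r^{-\theta}$ equals $4^n$ at $r=1$, and by \eqref{eqn:slope} its logarithmic derivative there is
\[2n^2-n-2\nu(\mu)-\theta\geq2n^2-n-(n-1)(n-2)-\theta=n^2+2n-2-\theta>0.\qedhere\]
\end{proof}

Beyond degree $n^2g$, the numbers $a_i$ follow the polynomial $\psi_n$ of Proposition \ref{prop:truncated}.

\begin{lemma}\label{lem:free}
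If $i/g\to\theta\in(n^2,\infty)$, then
\[a_i\sim\frac12\,4^{ng}g^{2n-3}\,\psi_n\Big(\frac{2n^2-n-\theta}{2}\Big).\]
\end{lemma}

\begin{proof}
Write $A(t)=P(t)Q(t)$ with $P=\Pi_{(n)}^{2g}/(1+t)$ and $Q=(1+t)R_{(n),0}$. The function $Q$ has a pole of order $2n-2$ at $t=1$, and its other poles are roots of unity and have smaller order. Hence
\[[t^k]Q\sim\frac{2k^{2n-3}}{4^{n-1}\,n!\,(n-1)!\,(2n-3)!}\qquad(k\to\infty).\]
The polynomial $P$ has degree $O(g)$ and non-negative coefficients with sum $4^{ng}/2$. By the law of large numbers, all but a vanishing fraction of this sum lies in degrees $n^2g+o(g)$. So $a_i$ is asymptotic to $4^{ng}/2$ times the right side above at $k=(\theta-n^2)g$. This is the claim, because $\binom n2-\frac12(2n^2-n-\theta)=\frac12(\theta-n^2)$.
\end{proof}

\subsection{High degrees}

Put $N=2n(g-1)+2$, and for $e\geq1$ let
\[F_e(k)=[u^k]\frac{(1+u)^N}{(1-u)^e}=\sum_{s\geq0}\binom{s+e-1}{e-1}\binom{N}{k-s}.\]
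This is non-decreasing in $k$ and at least $\binom Nk$.

\begin{proposition}\label{prop:high}
If $k\geq0$ and $k/g\to\kappa\leq n$, then $b_{D-k}\sim n\gamma_n(2g)^{n-1}F_{n-1}(k)$.
\end{proposition}

\begin{proof}
Expand each term of \eqref{eqn:decomposition} at $u=0$. By \eqref{eqn:R-rows}, the coefficient of $u^k$ in the term with $\mu=(1^n)$ and $j=n-1$ is exactly $n\gamma_n(2g)^{n-1}F_{n-1}(k)$. All other terms have $j\leq n-2$. We show that each of them contributes $o(g^{n-1}F_{n-1}(k))$.

First let $\mu=(1^n)$. By Lemma \ref{lem:decomposition}, the term can be written as
\[g^j\,Q(u)\,(1+u)^{N-c}(1-u)^{-(2n-2-j)},\]
for a polynomial $Q$ and an integer $c\geq0$ independent of $g$. Its coefficient is $O(g^jF_{2n-2-j}(k))$. So it suffices to prove
\begin{equation}\label{eqn:F-ratio}
F_{e+1}(k)=o(g)\,F_e(k)\qquad\text{for each }e\geq1.
\end{equation}
Fix a small $\delta>0$, and let $h=\lceil\delta g\rceil$. For large $g$ we have $k\leq N/2+h$. Binomial coefficients are log-concave, so for all $0\leq k'\leq k$,
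\[\binom{N}{k'-4h}\Big/\binom N{k'}\leq\binom{N}{N/2-3h}\Big/\binom{N}{N/2+h}\leq e^{-c'g},\]
where $c'>0$ depends on $\delta$. Hence $F_e(k-4h)\leq e^{-c'g}F_e(k)$, and
\[F_{e+1}(k)=\sum_{k'=0}^kF_e(k')\leq\big(4h+(k+1)e^{-c'g}\big)F_e(k).\]
Since $\delta$ is arbitrary, \eqref{eqn:F-ratio} follows.

Now let $\mu\neq(1^n)$. The function $R_{\mu,j}$ has no pole in the open unit disc. By Cauchy's estimate, the coefficient of $u^k$ is
\begin{equation}\label{eqn:high-cauchy}
O\big(g^{n-2}\,\oPi_\mu(r)^{2g}r^{-k}\big),
\end{equation}
uniformly for $r\in(0,1)$ bounded away from $1$.

If $\kappa<n$, take $r=(k+1)/(N-k)$, which tends to $\kappa/(2n-\kappa)<1$. Then $k$ is a mode of the binomial distribution with weights $\binom Nsr^s(1+r)^{-N}$. Its variance is at most $N/4$, so Chebyshev's inequality gives
\[(1+r)^Nr^{-k}=O(g^{1/2})\binom Nk.\]
As $\oPi_\mu(r)\leq(1+r)^n$, the bound \eqref{eqn:high-cauchy} is $O(g^{n-3/2}F_{n-1}(k))$.

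If $\kappa=n$, then $F_{n-1}(k)\geq\binom Nk=4^{ng}e^{o(g)}$. Take a fixed $r<1$ close to $1$. Then $\oPi_\mu(r)^2r^{-n}<4^n$. This is clear for $|\mu|<n$, and for $|\mu|=n$ it follows from \eqref{eqn:slope} and $\nu(\mu)>0$. So \eqref{eqn:high-cauchy} is exponentially smaller than $F_{n-1}(k)$.
\end{proof}

The three ranges of degrees now fit together.

\begin{theorem}\label{thm:all}
Let $n\geq2$, and let $0\leq i\leq D$ vary with $g$ so that $i/g\to\theta\in[0,2n^2]$.
\begin{enumerate}
\item If $\theta<n^2+2n-2$, then $b_i\sim a_i$.
\item If $n^2<\theta<2n^2-n$, then $b_i\sim\frac12\gamma_n4^{ng}g^{2n-3}\varphi_n\big(\frac{2n^2-n-\theta}{2}\big)$.
\item If $\theta\geq2n^2-n$, then $b_i\sim n\gamma_n(2g)^{n-1}F_{n-1}(D-i)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (3) are Propositions \ref{prop:low} and \ref{prop:high}. For $n\geq3$, part (2) follows from Theorem \ref{thm:local}, since $\varphi_n$ is continuous and positive on $\big(0,\binom n2\big)$. For $n=2$, the range $4<\theta<6$ of (2) lies in the range of (1). There we apply Lemma \ref{lem:free} and the equality $\gamma_2\varphi_2=\psi_2$ on $(0,1)$.
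\end{proof}

\subsection{Tautological relations}

\begin{corollary}\label{cor:relations}
Suppose $i/g\to\theta<\infty$. The proportion $(a_i-b_i)/a_i$ tends to $0$ if $\theta<n^2+2n-2$, and has positive lower limit if $\theta>n^2+2n-2$.
\end{corollary}

\begin{proof}
The first claim is Proposition \ref{prop:low}. Let $\theta>n^2+2n-2$. By Lemma \ref{lem:free}, $a_i$ has exact order $4^{ng}g^{2n-3}$. If $n=2$, then $\theta>6$, and by Theorem \ref{thm:all}(3) the number $b_i$ is zero or exponentially smaller than $4^{ng}$. So the proportion tends to $1$.

Let $n\geq3$. The value $\theta=n^2+2n-2$ corresponds to $\frac12(2n^2-n-\theta)=\binom{n-1}2$. Choose $\theta'<\theta$ slightly larger than $n^2+2n-2$, and choose $i'\leq i$ of the same parity as $i$ with $i'/g\to\theta'$. By Theorem \ref{thm:all}(2), Lemma \ref{lem:free} and the last claim of Proposition \ref{prop:truncated}, there is $c>0$ with
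\[a_{i'}-b_{i'}\geq c\,4^{ng}g^{2n-3}\]
for large $g$. Multiplication by the generator of degree 2 is injective on the free algebra and preserves the ideal of relations. Therefore $a_i-b_i\geq a_{i'}-b_{i'}$, which proves the second claim.
\end{proof}

\begin{remark}\label{rmk:first-relation}
Let $n\geq3$. Among the partitions $\mu\neq(n)$ in $\cP_n$, the degree of $\Pi_\mu$ is largest exactly for $\mu=(n-1,1)$, where it equals $n^2-2(n-1)$. Since $R_{(n-1,1),1}\neq0$, it follows from \eqref{eqn:low-error} that the smallest $i$ with $b_i\neq a_i$ is $4(n-1)g+O(1)$.
\end{remark}

\section{Character varieties of punctured curves}

Fix $\rho=(\rho^1,\dots,\rho^p)$ as in the introduction. Let $\widetilde H_\lambda(\mathbf x;q,t)$ be the modified Macdonald polynomial. It is a symmetric function with coefficients in $\mathbb Z[q,t]$, and it satisfies
\begin{equation}\label{eqn:macdonald}
\widetilde H_\lambda(\mathbf x;1,1)=(x_1+x_2+\cdots)^{|\lambda|}.
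\end{equation}
In \eqref{eqn:hook}, replace $\cH_\lambda$ by $\cH_\lambda\prod_{k=1}^p\widetilde H_\lambda(\mathbf x_k;z^2,w^2)$. In the term $m$ of \eqref{eqn:H}, also raise all variables in $\mathbf x_1,\dots,\mathbf x_p$ to the power $m$. Let $\HH_\rho(z,w)$ be the coefficient of the monomial $\prod_k\mathbf x_k^{\rho^k}$ in the result. This function was introduced in \cite{HLRV}. Mellit \cite{Mel18,Mel20b} proved that it is a Laurent polynomial and that
\[\sum_k\dim H^{D_\rho-k}(\cM_{g,\rho},\QQ)\,u^k=\HH_\rho(1,-u).\]

\begin{theorem}\label{thm:punctures}
Theorem \ref{thm:local} holds for the Betti numbers of $\cM_{g,\rho}$, with $D$ replaced by $D_\rho$ and $\gamma_n$ replaced by $K_\rho\gamma_n$.
\end{theorem}

\begin{proof}
We obtain $\HH_\rho$ by multiplying each term \eqref{eqn:term} by a polynomial in $z^2,w^2$ that does not depend on $g$. For $m=1$, by \eqref{eqn:macdonald}, this polynomial takes the value $K_\rho$ at $z^2=w^2=1$ for every tuple $(\lambda^1,\dots,\lambda^s)$. The proof of Proposition \ref{prop:limit} therefore gives the same statement for $\HH_\rho$, with $K_\rho W_n$ in place of $W_n$.

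In the proof of Lemma \ref{lem:decomposition}, absorb the extra polynomial into $S_3$. This creates no new finite poles in $u$, and $[\e^q]S_3$ still has degree at most $q$ in $g$. So the lemma holds for $\HH_\rho(1,-u)$, with new functions $R_{\mu,j}$. As before, these two facts imply \eqref{eqn:W-sum} for $K_\rho W_n$ and the new constants $c_{\mu,j}$. Besides Proposition \ref{prop:hurwitz} and polynomiality, the proof of Theorem \ref{thm:local} used only these three statements.
\end{proof}

\end{document}
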